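\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathrm A}
\newcommand{\K}{\mathrm K}
\newcommand{\Q}{\mathrm Q}
\newcommand{\R}{\mathrm R}
\newcommand{\PP}{\mathrm P}
\newcommand{\Sop}{\mathrm S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\rinj}{r_{\mathrm{inj}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

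\title{Geodesic L\'evy flights on closed Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the mean time taken by an isotropic L\'evy flight to find a shrinking geodesic ball on an arbitrary closed Riemannian manifold, in every dimension $n\geqslant2$ and for every L\'evy exponent. The leading term is universal, as expected by Chaubet, Guedes Bonthonneau, Lefeuvre and Tzou. The first correction either converges or is asymptotic to an explicit integral over chains of geodesics. On Zoll surfaces we obtain exact asymptotics in all regimes, including infinite degree and the critical exponents, where the correction diverges logarithmically. We also show that the classification of the correction by conjugate points fails for metrics arbitrarily close to the round one.
\end{abstract}

\maketitle

\section{Introduction}

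Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\geqslant2$, and fix $\alpha\in\left]0,1\right[$. The geodesic L\'evy flight of exponent $\alpha$ is the Feller process $(X_t)_{t\geqslant0}$, constructed by Applebaum--Estrade \cite{AE}, whose generator acts on smooth functions by
\begin{equation}\label{eq:generator}
\A f(p)=c_{n,\alpha}\ \mathrm{p.v.}\int_{T_pM}\frac{f(\exp_pv)-f(p)}{|v|^{n+2\alpha}}\,\dd v,
\qquad c_{n,\alpha}=\frac{4^\alpha\Gamma(n/2+\alpha)}{\pi^{n/2}|\Gamma(-\alpha)|}.
\end{equation}
Given a target $p_\star\in M$, we study the expected capture time, its mean, and their difference:
\begin{gather*}
u_{\star,\eps}(p)=\mathbf E_p\bigl[\inf\{t\geqslant0:X_t\in B(p_\star,\eps)\}\bigr],\\
\overline u_{\star,\eps}=\frac1{|M|}\int_Mu_{\star,\eps},\qquad D_\eps(p)=\overline u_{\star,\eps}-u_{\star,\eps}(p).
\end{gather*}

Their behavior as $\eps\to0$ is known under strong assumptions on the geodesic flow. Chaubet, Guedes Bonthonneau, Lefeuvre and Tzou \cite{CGLT} treat round spheres, flat tori and Anosov manifolds. They find $\overline u_{\star,\eps}\sim C|M|\eps^{2\alpha-n}$, and they expect this to hold on every closed manifold. In their examples $D_\eps(p)$ converges for $p\neq p_\star$, except possibly at the antipode on the sphere. There they prove growth like $\eps^{4\alpha+1-n}$ when $4\alpha<n-1$ and $(n-4)\alpha<1$.

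Chaubet, Godfried and Tzou \cite{CGT} extend the leading term to Zoll surfaces. For $\alpha<1/2$ they relate $D_\eps(p)$ to the \emph{degree} of $p$ as a conjugate point of $p_\star$. This notion makes sense on any surface. For $\theta\in S_pM$ let $\gamma_\theta(t)=\exp_p(t\theta)$, and let $J_\theta$ be the scalar Jacobi field along $\gamma_\theta$ with $J_\theta(0)=0$ and $J_\theta'(0)=1$. Suppose that $\gamma_{\theta_0}(t_0)=p_\star$ and $J_{\theta_0}(t_0)=0$ for some $t_0>0$. For $\theta$ near $\theta_0$, the function $J_\theta$ has a unique zero $\tau(\theta)$ near $t_0$. The degree of this conjugacy is
\[
\inf\{k\geqslant1:\tau^{(k)}(\theta_0)\neq0\}\in\mathbb N\cup\{\infty\}.
\]
On a Zoll surface, the degree of $p$ is the largest of these numbers. The main result of \cite{CGT} gives $D_\eps(p)\sim c\,\eps^{4\alpha-k/(k+1)}$ in finite degree $k$ when $4\alpha<k/(k+1)$, and two-sided bounds in infinite degree.

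In this article we remove all assumptions on the metric, the dimension and the exponent. The statement uses the following notation. Let $\sigma$ be the probability measure on the unit ball of $\RR^n$ proportional to $(1-|x|^2)^{-\alpha}\dd x$. Put
\[
a_{n,\alpha}=\frac{\Gamma(n/2-\alpha)}{4^\alpha\pi^{n/2}\Gamma(\alpha)},\qquad
U(|x|)=a_{n,\alpha}\int\frac{\dd\sigma(y)}{|x-y|^{n-2\alpha}},\qquad
U_\eps=\eps^{2\alpha-n}\,U\Bigl(\frac{d(\cdot,p_\star)}\eps\Bigr).
\]
Fix $\chi\in\mathscr C_c^\infty([0,\rinj[,[0,1])$ equal to $1$ near $0$, where $\rinj$ is the injectivity radius. Define the Riesz potential and the long jump operator by
\[
\Sop f(p)=a_{n,\alpha}\int_M\frac{f(q)\,\dd q}{d(p,q)^{n-2\alpha}},\qquad
\K f(p)=c_{n,\alpha}\int_{T_pM}\frac{1-\chi(|v|)}{|v|^{n+2\alpha}}f(\exp_pv)\,\dd v.
\]
We set $\omega_\beta(\eps)=\eps^{-\beta}$ if $\beta>0$, $\omega_0(\eps)=1+|\log\eps|$, and $\omega_\beta(\eps)=1$ if $\beta<0$. For $H_\eps\geqslant0$, we write $F_\eps\approx H_\eps$ if for each $\delta>0$ there is $C_\delta$ such that $|F_\eps-H_\eps|\leqslant\delta H_\eps+C_\delta$ for small $\eps$. In that case $F_\eps$ is bounded if and only if $H_\eps$ is, and $F_\eps\sim H_\eps$ as soon as one of them tends to infinity.

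\begin{theorem}\label{thm:main}
Let $M$ be any closed connected Riemannian manifold of dimension $n\geqslant2$, and let $0<\alpha<1$. Then\footnote{For $n\geqslant3$ the constant is $c(n,\alpha)$ from \cite{CGLT}. For $n=2$, the arXiv version of that paper has $\pi^2$ where \eqref{eq:mean} has $\pi$.}
\begin{equation}\label{eq:mean}
\overline u_{\star,\eps}=\frac{\Gamma(\frac n2-\alpha)\Gamma(\frac n2+1-\alpha)}{4^\alpha\pi^{n/2}\Gamma(\frac n2)}\,|M|\,\eps^{2\alpha-n}+\OO\bigl(\eps^{2\alpha+2-n}+\omega_{n-1-4\alpha}(\eps)\bigr).
\end{equation}
Moreover, the following holds for every $p\neq p_\star$.
\begin{enumerate}
\item We have $D_\eps(p)\to|M|\,G(p,p_\star)\in\left]-\infty,+\infty\right]$, where $G$ is the Green function \eqref{eq:green} of $-\A$. The limit is finite for almost every $p$. It is finite for every $p\neq p_\star$ if $4\alpha>n-1$.
\item If $4\alpha\leqslant n-1$ and $N$ is the largest integer with $2(N+1)\alpha\leqslant n-1$, then
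\[
D_\eps(p)\approx|M|\sum_{j=1}^N(\Sop\K)^jU_\eps(p).
\]
\item If $4\alpha\leqslant n-1$, then $D_\eps(p)/\omega_{n-1-4\alpha}(\eps)$ has a finite limit, given by \eqref{eq:maxrate}. This limit is nonzero if and only if the directions $\theta\in S_pM$ whose geodesic passes through $p_\star$ form a set of positive measure.
\item Let $n=2$. If $p$ is conjugate to $p_\star$ along some geodesic, or if $\alpha>1/10$, then
\[
D_\eps(p)\approx|M|\,\Sop\K U_\eps(p).
\]
A conjugacy of degree at least $k\in\mathbb N$ forces $D_\eps(p)\geqslant c\,\omega_{k/(k+1)-4\alpha}(\eps)-C$ for some $c,C>0$.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:mean} confirms the expectation of \cite{CGLT}. Its remainder is new even in the known cases. For instance, on surfaces with $\alpha<1/4$ the relative error $\eps^{2\alpha}$ of \cite{CGLT,CGT} becomes $\eps^{1+2\alpha}$, which is optimal by Remark~\ref{rem:sharp}. Point (iii) shows that no manifold has a faster rate than the round sphere, and it removes the condition $(n-4)\alpha<1$ there.

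On Zoll surfaces the integral in (iv) can be evaluated. By (i), only $\alpha\leqslant1/4$ remains to be considered. We normalize the common length of the geodesics to be $2\pi$, let $\tau(\theta)$ be the first conjugacy time, and put
\[
w(\theta)=c_{2,\alpha}\,\bigl|J_\theta'(\tau(\theta))\bigr|^{2\alpha}\sum_{j\geqslant0}\bigl(\tau(\theta)+2\pi j\bigr)^{-1-2\alpha},\qquad d_\theta=d\bigl(p_\star,\gamma_\theta(\RR)\bigr).
\]
For $\alpha<1/4$ let $W(y)=a_{1,2\alpha}\int_{\RR^2}|y-x_1|^{4\alpha-1}\dd\sigma(x)$ and $W_\eps(y)=\eps^{4\alpha-1}W(y/\eps)$. For $\alpha=1/4$ let $W_\eps(y)=\pi^{-1}\log(1+(\eps+|y|)^{-1})$.

\begin{theorem}\label{thm:zoll}
Let $M$ be an orientable Zoll surface, $\alpha\leqslant1/4$ and $p\neq p_\star$. Then
\begin{equation}\label{eq:zoll}
D_\eps(p)\approx|M|\int_{S_pM}w(\theta)\,W_\eps(d_\theta)\,\dd\theta.
\end{equation}
In particular the following holds.
\begin{enumerate}
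\item If $p$ is not conjugate to $p_\star$, or has finite degree $k$ with $4\alpha>k/(k+1)$, then $D_\eps(p)$ has a finite limit.
\item Let $p$ have finite degree $k$. Let $\Theta$ be the finite set of directions along which the conjugacy has degree $k$, and put
\[
C_p=|M|\sum_{\theta\in\Theta}w(\theta)\biggl|\frac{J'_\theta(\tau(\theta))\,\tau^{(k)}(\theta)}{(k+1)!}\biggr|^{-1/(k+1)}.
\]
Then
\[
D_\eps(p)\sim\begin{cases}
\displaystyle C_p\,\eps^{4\alpha-k/(k+1)}\int_\RR W(t^{k+1})\,\dd t&\text{if }4\alpha<k/(k+1),\\[3mm]
\displaystyle C_p\,\frac{2a_{1,2\alpha}}{k+1}\,|\log\eps|&\text{if }4\alpha=k/(k+1).
\end{cases}
\]
\item Let $p$ have infinite degree. If $\alpha<1/4$, then
\[
D_\eps(p)\sim|M|\,\eps^{4\alpha-1}f(\eps),\qquad f(\eps)=\int_{S_pM}w(\theta)W(d_\theta/\eps)\,\dd\theta.
\]
Here $f(\eps)\to W(0)\int_{\{d_\theta=0\}}w$, and $\eps^{-\delta}f(\eps)\to\infty$ for all $\delta>0$. If $\alpha=1/4$, then $D_\eps(p)$ has a finite limit if and only if $\theta\mapsto\log d_\theta$ is integrable.
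\end{enumerate}
\end{theorem}

This completes \cite[Theorem 1.1]{CGT}, and corrects it at one point. That theorem asserts that $D_\eps(p)$ is bounded when $4\alpha=k/(k+1)$, whereas it diverges logarithmically. Also, the weight $|J'_\theta(\tau(\theta))|^{2\alpha}$ does not appear in \cite[Proposition 5.2]{CGT}. It records the rescaling of a thin beam of geodesics between two conjugate points, and it changes the constants but not the exponents.

\subsection*{The non-Zoll case}
One may hope that the degree governs $D_\eps(p)$ on every closed surface. The lower bound in Theorem~\ref{thm:main}(iv) is one half of such a statement. The other half is false.

\begin{theorem}\label{thm:failure}
There are metrics on $\mathbb S^2$, arbitrarily $\mathscr C^\infty$-close to the round one, and a point $p_\star$, with the following property. For every $\alpha\leqslant1/4$ and every positive function $\phi$ with $\phi(\eps)\to0$ as $\eps\to0$, there is a point $p\neq p_\star$, conjugate to $p_\star$ along no geodesic, such that
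\[
\limsup_{\eps\to0}\frac{D_\eps(p)}{\phi(\eps)\,\omega_{1-4\alpha}(\eps)}=+\infty.
\]
\end{theorem}

By Theorem~\ref{thm:main}, the range of $\alpha$ cannot be enlarged and the factor $\phi$ cannot be dropped. We do not know whether the terms $j\geqslant2$ in Theorem~\ref{thm:main}(ii) can be omitted at nonconjugate pairs on a general surface when $\alpha\leqslant1/10$.

\subsection*{Strategy of proof}
The proofs in \cite{CGLT,CGT} rest on a microlocal description of the whole generator. This requires control of the derivatives of the geodesic flow for all times. We use microlocal analysis for the short jumps, whose resolvent $\R$ is a pseudodifferential operator with positive kernel. The long jumps are handled by positivity and by one geometric fact: a geodesic spends a fraction $\OO(r)$ of its time in a ball of radius $r$. Stopping the process at its first long jump gives an equation for $u_{\star,\eps}$, which we solve by a series in the Markov operator $\R\K$. Each term of the series is then estimated scale by scale.

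\subsection*{Related works}
The closest works are \cite{CGLT,CGT}. The splitting of $\A$ into short and long jumps is used there and by Tully \cite{Tul}, who decomposes the long jumps into Fourier integral operators in the absence of singular conjugate pairs. The degree, and the scaling that turns it into an exponent, come from \cite{CGT}. See \cite{TT} for L\'evy searches on the flat torus, and \cite{NTTT} for Brownian motion on general surfaces.

Adding long jumps at exponential times is Meyer's construction \cite{Mey}. The series \eqref{eq:series} is a version of the fundamental matrix of a Markov chain \cite{KS}. The criterion in Theorem~\ref{thm:main}(iii) resembles the condition of Sogge--Zelditch \cite{SZ} for maximal growth of eigenfunctions.

\subsection*{Organization of the article}
In \S\ref{sec:geometry} we prove the geometric estimates, and in \S\ref{sec:background} we collect facts on pseudodifferential operators and Riesz potentials. In \S\ref{sec:generator} we study the resolvent of the short jumps, chains of long jumps, and the Green function. The three theorems are proved in \S\ref{sec:expected}.

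\section{Preliminaries on geodesics}\label{sec:geometry}

Constants may depend on $M,\alpha,\chi$, and on $p,p_\star$ in pointwise statements, but never on $\eps$. We write $f\asymp h$ if $C^{-1}h\leqslant f\leqslant Ch$, and $\overline f$ for the mean of $f$ over $M$. Operators and their kernels are denoted by the same letter.

\subsection{Long jumps}
Let $\pi:SM\to M$ be the unit tangent bundle, $\dd z$ the Liouville measure and $(\varphi_t)$ the geodesic flow. Put $\varrho(t)=c_{n,\alpha}(1-\chi(t))t^{-1-2\alpha}$ for $t>0$, and $\varrho(t)=0$ for $t\leqslant0$. Then
\begin{equation}\label{eq:Kform}
\langle f,\K h\rangle=\int\varrho(t)\int_{SM}f(\pi z)\,h(\pi\varphi_tz)\,\dd z\,\dd t.
\end{equation}
The Liouville measure is invariant under the flow and under reversal of directions, so $\K$ is symmetric. It preserves positivity, and $\K1=\kappa$ is a positive constant. Hence $\K$ is bounded on $L^1$, on bounded Borel functions and on $\mathscr C(M)$.

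\begin{lemma}\label{lem:time}
For every unit speed geodesic $\gamma$, every ball $B(q,r)$ and every $T\geqslant0$,
\[
\int_T^\infty\varrho(t)\one_{B(q,r)}(\gamma(t))\,\dd t\leqslant Cr(1+T)^{-2\alpha}.
\]
In particular $\K\one_{B(q,r)}\leqslant Cr$ everywhere.
\end{lemma}

\begin{proof}
On a time interval of length $\rinj/2$ the geodesic is minimizing, so it spends time at most $2r$ in the ball. Sum over such intervals, using $\varrho(t)\leqslant C(1+t)^{-1-2\alpha}$.
\end{proof}

The next lemma is the usual $TT^*$ argument for the X-ray transform.

\begin{lemma}\label{lem:energy}
Let $n=2$ and $\mathcal E(f)=\iint f(x)f(y)\,d(x,y)^{-1}\dd x\,\dd y$. For $f,h\geqslant0$ we have $\langle f,\K h\rangle\leqslant C\,\mathcal E(f)^{1/2}\mathcal E(h)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\ell=\rinj/2$ and $F(z)=\int_0^\ell f(\pi\varphi_sz)\,\dd s$, and define $H$ from $h$ in the same way. By invariance of $\dd z$ and polar coordinates,
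\[
\|F\|_{L^2}^2\leqslant2\ell\int_0^\ell\int_{SM}f(\pi z)f(\pi\varphi_sz)\,\dd z\,\dd s\leqslant C\mathcal E(f).
\]
Let $I(t)\geqslant0$ be the inner integral in \eqref{eq:Kform}. For every $t$,
\[
\int(\ell-|s|)_+I(t+s)\,\dd s=\int_{SM}F(z)H(\varphi_tz)\,\dd z\leqslant\|F\|_{L^2}\|H\|_{L^2}.
\]
This bounds the integral of $I$ over any interval of length $\ell$. We sum over intervals as before.
\end{proof}

\subsection{Degree and impact parameter}\label{ssec:impact}
Let $n=2$ and suppose that $\gamma_{\theta_0}(t_0)=p_\star$ with $t_0>0$. For $(y,\theta)$ near $(0,\theta_0)$, let $\gamma_{y,\theta}$ be the geodesic starting at $\exp_p(y\theta^\perp)$ in the direction obtained from $\theta$ by parallel transport. Let $\nu$ be its unit normal, chosen continuously with $\nu(0)=\theta^\perp$ when $y=0$. The implicit function theorem gives smooth functions $L(y,\theta)$ and $b(y,\theta)$, equal to $t_0$ and $0$ at $(0,\theta_0)$, such that
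\begin{equation}\label{eq:impact}
p_\star=\exp_{\gamma_{y,\theta}(L)}\bigl(-b\,\nu(L)\bigr).
\end{equation}
Thus the geodesic misses $p_\star$ by the signed distance $b$, at time $L$. We write $b(\theta)=b(0,\theta)$.

\begin{lemma}\label{lem:impact}
We have $\partial_\theta b(0,\theta_0)=J_{\theta_0}(t_0)$. If this number vanishes, then $\partial_yb(0,\theta_0)=1/J'_{\theta_0}(t_0)$. If moreover the conjugacy has degree at least $k\in\mathbb N$, then
\[
b(\theta)=-\frac{J_{\theta_0}'(t_0)\,\tau^{(k)}(\theta_0)}{(k+1)!}(\theta-\theta_0)^{k+1}+o\bigl(|\theta-\theta_0|^{k+1}\bigr).
\]
\end{lemma}

\begin{proof}
At $y=0$, the variation fields of $\gamma_{y,\theta}$ in $\theta$ and $y$ are $J_\theta\nu$ and $H_\theta\nu$, where $H_\theta$ solves the Jacobi equation with $H_\theta(0)=1$ and $H'_\theta(0)=0$. Differentiating \eqref{eq:impact} gives, at $y=0$,
\begin{equation}\label{eq:ode}
\partial_\theta L=\OO(|b|),\qquad\partial_\theta b=J_\theta(L)+\OO(|b|),\qquad\partial_yb=H_\theta(L)+\OO(|b|).
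\end{equation}
The first two claims follow, since the Wronskian $H_\theta J_\theta'-H_\theta'J_\theta$ equals $1$.

At a conjugacy we have $J_\theta(L)=(L-\tau(\theta))(J'_{\theta_0}(t_0)+o(1))$ as $\theta\to\theta_0$, and $\tau(\theta)-t_0=\OO(|\theta-\theta_0|^k)$. Gronwall's inequality applied to \eqref{eq:ode} gives $|b|+|L-t_0|=\OO(|\theta-\theta_0|^{k+1})$. Hence
\[
\partial_\theta b=-J'_{\theta_0}(t_0)\,\tau^{(k)}(\theta_0)\frac{(\theta-\theta_0)^k}{k!}+o(|\theta-\theta_0|^k),
\]
and we integrate.
\end{proof}

\subsection{Zoll surfaces}\label{ssec:zoll}
On a Zoll surface all geodesics are simple, closed and of length $2\pi$. When the surface is orientable we use two known facts.
\begin{enumerate}[label=(Z\arabic*)]
\item The function $J_\theta$ has exactly one zero $\tau(\theta)$ in $\left]0,2\pi\right[$, and it depends smoothly on $\theta$. See \cite{LM} and \cite[Lemma 2.3]{CGT}. In particular $w$ is continuous and positive.
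\item If $\varrho_1\in\mathscr C_c^\infty(\left]0,2\pi\right[)$, then the operator defined by \eqref{eq:Kform} with $\varrho_1$ in place of $\varrho$ is a Fourier integral operator of order $-1$ associated with a canonical graph \cite[Proposition 4.3]{CGT}. It therefore maps $H^s$ to $H^{s+1}$ for all $s$ \cite[\S25.3]{Hor}.
\end{enumerate}

\section{Background material on microlocal analysis and potentials}\label{sec:background}

\subsection{Pseudodifferential operators}\label{ssec:pdo}
We use the standard calculus \cite[\S18.1]{Hor}. For $\beta>0$, the kernel of an operator in $\Psi^{-\beta}(M)$ is smooth off the diagonal and is $\OO(\omega_{n-\beta}(d(x,y)))$.

Let $m\in\mathscr C^\infty(\RR^n)$ be radial, with inverse Fourier transform supported in the open ball of radius $\rinj$. We call $m$ \emph{admissible of order} $\beta$ if $m(\xi)-|\xi|^\beta$ and all its derivatives decay rapidly at infinity. Quantization in normal coordinates \cite{Wid} gives the operator
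\[
\Op(m)f(p)=\bigl[m(D)(f\circ\exp_p)\bigr](0).
\]
It is a classical operator of order $\beta$ with principal symbol $|\xi|_g^\beta$. In normal coordinates centered at $p$, its full symbol over the point $p$ is $m$.

\begin{lemma}\label{lem:compose}
If $m,m'$ are admissible of orders $\beta,-\beta$, then $\Op(m)\Op(m')-\mathrm{Id}\in\Psi^{-2}(M)$.
\end{lemma}

\begin{proof}
The difference lies in $\Psi^{-1}(M)$. We compute its principal symbol over $p$ in normal coordinates centered at $p$. The terms of degrees $\beta-1$ and $-\beta-1$ in the two symbols vanish at $x=0$. The only remaining term is $-i\,\partial_\xi|\xi|_g^\beta\cdot\partial_x|\xi|_g^{-\beta}$. It vanishes at $x=0$ because the first derivatives of the metric do.
\end{proof}

\subsection{Riesz potentials}
We refer to \cite[Chapters I and II]{Lan}. The Fourier transform of $a_{n,\alpha}|x|^{2\alpha-n}$ is $|\xi|^{-2\alpha}$. By a theorem of M.~Riesz, $\sigma$ is the equilibrium measure of the unit ball: $U$ is continuous, and constant on $[0,1]$. Evaluating at the origin gives
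\[
U(0)=\frac{\Gamma(\frac n2-\alpha)\Gamma(\frac n2+1-\alpha)}{4^\alpha\pi^{n/2}\Gamma(\frac n2)}.
\]
Differentiation under the integral shows that $U$ decreases on $\left]1,\infty\right[$, and that
\begin{equation}\label{eq:Uinfty}
U(s)\sim a_{n,\alpha}s^{2\alpha-n},\qquad-U'(s)\sim(n-2\alpha)a_{n,\alpha}s^{2\alpha-n-1}\qquad\text{as }s\to\infty.
\end{equation}
Consequently $U(\lambda s)/U(s)\to1$ as $\lambda\to1$, uniformly in $s$. For $2\alpha<n-1$, integration along a line gives
\begin{equation}\label{eq:line}
a_{n,\alpha}\int_\RR(y^2+s^2)^{\alpha-n/2}\,\dd s=a_{n-1,\alpha}|y|^{2\alpha+1-n}.
\end{equation}

Now let $n=2$ and $\alpha\leqslant1/4$. Put $V_0(y)=a_{1,\alpha}|y|^{2\alpha-1}$ and $V_\eps(y)=\int V_0(y-\eps x_1)\,\dd\sigma(x)$. The marginal of $\sigma$ in $x_1$ has a bounded density with compact support. So for $\alpha<1/4$ the function $W$ is even, continuous and positive, with $W(y)\sim a_{1,2\alpha}|y|^{4\alpha-1}$ at infinity. In particular $W(\lambda y)/W(y)\to1$ uniformly as $\lambda\to1$, and
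\begin{equation}\label{eq:Wsize}
W_\eps(y)\asymp(\eps+|y|)^{4\alpha-1}\qquad(\alpha<1/4).
\end{equation}
For fixed $\rho>0$ and bounded $b$, the integral $\int_{-\rho}^\rho V_0(y)V_0(y+b)\,\dd y$ equals $a_{1,2\alpha}|b|^{4\alpha-1}+\OO(1)$ if $\alpha<1/4$, by the Riesz composition formula. If $\alpha=1/4$ it equals $-\pi^{-1}\log|b|+\OO(1)$, since $a_{1,1/4}^2=1/(2\pi)$. Averaging against $\sigma$, we get in both cases, uniformly for bounded $b$,
\begin{equation}\label{eq:convolution}
\int_{-\rho}^\rho V_0(y)V_\eps(y+b)\,\dd y=W_\eps(b)+\OO(1).
\end{equation}
The functions $V_0$, $V_\eps$ and $W_\eps$ are locally integrable, uniformly for small $\eps$.

\section{The L\'evy generator on closed manifolds}\label{sec:generator}

\subsection{The resolvent of the short jumps}
Let $\A_0$ be given by \eqref{eq:generator} with the factor $\chi(|v|)$ inserted, and let $\PP=\kappa-\A_0$. Then
\[
\A=\A_0+\K-\kappa=\K-\PP.
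\]

\begin{proposition}\label{prop:resolvent}
The operator $\PP$ has an inverse $\R\in\Psi^{-2\alpha}(M)$, and $\R1=1/\kappa$. The kernel of $\R$ is symmetric and satisfies, for all $x\neq y$,
\[
\R(x,y)\asymp d(x,y)^{2\alpha-n},\qquad\R(x,y)=\Sop(x,y)+\OO\bigl(\omega_{n-2-2\alpha}(d(x,y))\bigr).
\]
\end{proposition}

\begin{proof}
Recall that $c_{n,\alpha}\int(1-\cos v\cdot\xi)|v|^{-n-2\alpha}\dd v=|\xi|^{2\alpha}$. Hence $\PP=\Op(m)$ with
\[
m(\xi)=|\xi|^{2\alpha}+c_{n,\alpha}\int_{\RR^n}\frac{1-\chi(|v|)}{|v|^{n+2\alpha}}\cos(v\cdot\xi)\,\dd v.
\]
This function is admissible of order $2\alpha$, so $\PP$ is elliptic. As for $\K$, the operator $\A_0$ is symmetric. Moreover $-\langle\A_0f,f\rangle$ is an integral of the squares $|f(\pi\varphi_tz)-f(\pi z)|^2$ against a positive measure. Thus $\PP\geqslant\kappa$ is invertible, with a symmetric inverse $\R\in\Psi^{-2\alpha}(M)$. Since $\PP1=\kappa$, we have $\R1=1/\kappa$.

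Let $m'$ be the Fourier transform of $a_{n,\alpha}\chi(|v|)|v|^{2\alpha-n}$. It is admissible of order $-2\alpha$, and Lemma~\ref{lem:compose} gives
\[
\R-\Op(m')=\R\bigl(\mathrm{Id}-\PP\Op(m')\bigr)\in\Psi^{-2-2\alpha}(M).
\]
The kernel of $\Op(m')$ is $a_{n,\alpha}\chi(d)d^{2\alpha-n}(1+\OO(d^2))$. This proves the second estimate, and the first one near the diagonal.

It remains to see that $\R(x,y)>0$ for $x\neq y$. At a negative minimum of a smooth function $f$ we have $\PP f<0$. So $\R$ preserves positivity, and its kernel is nonnegative. Suppose that $\R(\cdot,y)$ vanishes at $x\neq y$. Since $\PP\R(\cdot,y)(x)=0$, the formula for $\A_0$ shows that $\R(\cdot,y)$ vanishes near $x$. Its zero set is thus open and closed in the connected set $M\setminus\{y\}$. It avoids a neighborhood of $y$, so it is empty.
\end{proof}

The operator $\A_0$ satisfies the positive maximum principle, and $\kappa-\A_0$ is onto $\mathscr C^\infty(M)$. By the Hille--Yosida theorem \cite[Chapter 4, \S2]{EK}, its closure generates a Feller process $(Y_t)$, and
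\begin{equation}\label{eq:probres}
\R f(p)=\mathbf E_p\int_0^\infty e^{-\kappa t}f(Y_t)\,\dd t
\end{equation}
for every Borel function $f\geqslant0$. The perturbation $\K-\kappa$ is bounded on $\mathscr C(M)$. So the closure of $\A|_{\mathscr C^\infty(M)}$ is also a generator, necessarily that of $(X_t)$. This gives the following description of $(X_t)$; see \cite{Mey} and \cite[Chapter 4, \S10]{EK}. The process follows $(Y_t)$ until an independent exponential time of rate $\kappa$. It then jumps according to the Markov kernel $\K/\kappa$, and starts afresh.

Identify $T_{p_\star}M$ isometrically with $\RR^n$, and let $\sigma_\eps$ be the image of $\sigma$ under $x\mapsto\exp_{p_\star}(\eps x)$. We identify $\sigma_\eps$ with its density, which vanishes outside $B=B(p_\star,\eps)$.

\begin{lemma}\label{lem:potential}
On $\overline B$ we have $\R\sigma_\eps=U(0)\eps^{2\alpha-n}+\OO(\omega_{n-2-2\alpha}(\eps))$. Uniformly on $M$,
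\[
\R\sigma_\eps\approx U_\eps\qquad\text{and}\qquad\R\sigma_\eps\asymp U_\eps\asymp\bigl(\eps+d(\cdot,p_\star)\bigr)^{2\alpha-n}.
\]
\end{lemma}

\begin{proof}
For small $\rho$ and $|v|,|v'|\leqslant\rho$ we have $d(\exp_{p_\star}v,\exp_{p_\star}v')=|v-v'|(1+\OO(\rho^2))$. We insert this into Proposition~\ref{prop:resolvent} and integrate against $\sigma$.

Taking $\rho=\eps$ gives the first claim. Indeed $\omega_{n-2-2\alpha}(\eps r)\leqslant C\omega_{n-2-2\alpha}(\eps)r^{2\alpha-n}$ for bounded $r$, and $U$ is bounded. Taking $\rho$ small and fixed shows that $\R\sigma_\eps/U_\eps$ is as close to $1$ as we wish on $B(p_\star,\rho)$. Outside this ball, both functions are bounded above and below for $\eps<\rho/2$. The last comparison follows from \eqref{eq:Uinfty}.
\end{proof}

\subsection{Chains of long jumps}
For $0<r\leqslant2\diam M$, let $\Pi_r$ be the operator with kernel $r^{-n}\one_{\{d(x,y)<r\}}$. These operators are uniformly bounded on $L^1$ and on bounded functions. Let $\mathcal D=\{2^{1-i}\diam M:i\geqslant0\}$. Then
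\begin{equation}\label{eq:dyadic}
\Sop(x,y)\leqslant C\sum_{r\in\mathcal D}r^{2\alpha}\Pi_r(x,y),\qquad U_\eps\leqslant C\sum_{r\in\mathcal D,\ r\geqslant\eps}r^{2\alpha}\Pi_r(\cdot,p_\star).
\end{equation}
By Lemma~\ref{lem:time} and symmetry, the kernels of $\K\Pi_r$ and $\Pi_r\K$ are at most $Cr^{1-n}$. It follows that for $j\geqslant1$,
\begin{equation}\label{eq:chain}
\bigl(\Pi_{r_0}\K\Pi_{r_1}\cdots\K\Pi_{r_j}\bigr)(x,y)\leqslant C_j\bigl(\max_ir_i\bigr)^{1-n}.
\end{equation}
Indeed, the factor with the largest radius and an adjacent $\K$ together map $L^1$ to bounded functions. All the other factors are bounded on both spaces.

\begin{proposition}\label{prop:chains}
For $j\geqslant1$ we have $\|(\Sop\K)^jU_\eps\|_\infty\leqslant C_j\,\omega_{n-1-2(j+1)\alpha}(\eps)$. The kernel of $(\Sop\K)^j\Sop$ is bounded if $2(j+1)\alpha>n-1$.
\end{proposition}

\begin{proof}
Expand with \eqref{eq:dyadic} and group the terms according to $m=\max_ir_i$. The weights $\prod_ir_i^{2\alpha}$ in one group add up to $\OO(m^{2(j+1)\alpha})$. By \eqref{eq:chain} we are left with $\sum m^{2(j+1)\alpha+1-n}$. The sum runs over $m\in\mathcal D$ with $m\geqslant\eps$ for the first claim, and over all of $\mathcal D$ for the second.
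\end{proof}

On surfaces, two long jumps satisfy a better estimate.

\begin{proposition}\label{prop:two}
Let $n=2$ and $\alpha\leqslant1/4$. Then $\|(\Sop\K)^2U_\eps\|_\infty$ is bounded if $\alpha>1/10$, and it is $\OO(\eps^{5\alpha-1/2}|\log\eps|^{3/2})$ if $\alpha\leqslant1/10$. On an orientable Zoll surface it is always bounded.
\end{proposition}

\begin{proof}
Write $(\Pi_r\K\Pi_s\K\Pi_t)(x,y)=\langle f,\K h\rangle$, with $f=\Pi_s\K[\Pi_r(\cdot,x)]$ and $h=\Pi_t(\cdot,y)$. Clearly $\mathcal E(h)\leqslant C/t$. We have $\int f\leqslant C$ and $f\leqslant C/s$. For $\rho\geqslant s$ we have $\Pi_s\one_{B(q,\rho)}\leqslant C\one_{B(q,2\rho)}$, so Lemma~\ref{lem:time} gives $\int_{B(q,\rho)}f\leqslant C\rho$. Therefore
\[
\int\frac{f(q')}{d(q,q')}\,\dd q'\leqslant C\int_0^\infty\min\Bigl(\frac{\rho^2}s,\rho,1\Bigr)\frac{\dd\rho}{\rho^2}\leqslant C\omega_0(s),
\]
and $\mathcal E(f)\leqslant C\omega_0(s)$. We now use Lemma~\ref{lem:energy}, the symmetry between $r$ and $t$, and \eqref{eq:chain}. With $m=\max(r,t)$ they give
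\[
(\Pi_r\K\Pi_s\K\Pi_t)(x,y)\leqslant C\min\bigl(s^{-1},\,m^{-1/2}\omega_0(s)^{1/2}\bigr).
\]
Multiply by $s^{2\alpha}$ and sum over $s\in\mathcal D$, using the first bound for $s\geqslant m^{1/2}$ and the second one otherwise. The result is $\OO(m^{\alpha-1/2}\omega_0(m)^{1/2})$. By \eqref{eq:dyadic},
\[
\|(\Sop\K)^2U_\eps\|_\infty\leqslant C\sum_{m\in\mathcal D,\ m\geqslant\eps}m^{5\alpha-1/2}\omega_0(m)^{1/2},
\]
which proves the first two claims.

On a Zoll surface, \eqref{eq:Kform} can be written as an integral over $t\in\RR/2\pi\ZZ$, with the smooth weight $\widetilde\varrho(t)=\sum_{j\in\ZZ}\varrho(t+2\pi j)$. Split $\widetilde\varrho$ into a part supported near $0$ and a part supported in $\left]0,2\pi\right[$. The first part gives an operator whose kernel is $d(x,y)^{-1}$ times a smooth function supported near the diagonal. This operator lies in $\Psi^{-1}(M)$. The second part is covered by (Z2). Thus $\K:H^s\to H^{s+1}$ for all $s$, and
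\[
(\R\K)^2\R:H^{-1-\alpha}\to H^{1+5\alpha}\subset\mathscr C(M).
\]
The probability measures $\sigma_\eps$ are bounded in $H^{-1-\alpha}$, and $(\Sop\K)^2U_\eps\leqslant C(\R\K)^2\R\sigma_\eps$. This proves the last claim.
\end{proof}

\subsection{The Green function}
Put $\Q=\R\K$. It has the nonnegative kernel $\Q(x,\cdot)=\K[\R(x,\cdot)]$, and it satisfies $\Q1=1$ and $\overline{\Q f}=\overline f$. The kernel of $\R$ is bounded below, so there is $\delta_0\in\left]0,1\right[$ with $\Q f\geqslant\delta_0\overline f$ for all $f\geqslant0$. This is Doeblin's condition. We may write $\Q f=\delta_0\overline f+(1-\delta_0)\Q'f$, where $\Q'$ is a Markov operator preserving means. Hence
\begin{equation}\label{eq:doeblin}
\|\Q^j(f-\overline f)\|_\infty\leqslant2(1-\delta_0)^j\|f\|_\infty.
\end{equation}
We define
\begin{equation}\label{eq:green}
G(x,y)=\sum_{j\geqslant0}\Bigl((\Q^j\R)(x,y)-\frac1{\kappa|M|}\Bigr)\in\left]-\infty,+\infty\right].
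\end{equation}
By Proposition~\ref{prop:chains} and \eqref{eq:doeblin}, the terms with $j\geqslant1$ and $2(j+1)\alpha>n-1$ are bounded, and their sum converges uniformly. The other terms are finite in number, bounded below, and integrable in each variable. Since $-\A=\PP(\mathrm{Id}-\Q)$, the operator with kernel $G$ inverts $-\A$ on functions of mean zero. It annihilates the constants.

\section{Expected time for random searches}\label{sec:expected}

In this section we write $u=u_{\star,\eps}$ and $B=B(p_\star,\eps)$.

\subsection{The expected time as the solution of a renewal equation}
We first check that $u$ is bounded for fixed $\eps$. Let $0=S_0<S_1<\cdots$, where $S_1,S_2,\dots$ are the times of the long jumps. Given the past up to $S_{j-1}$, the probability that $X_{S_j-}\in B$ is $\kappa\R\one_B(X_{S_{j-1}})$. By Proposition~\ref{prop:resolvent} this is at least some $c_\eps>0$. On that event the process enters $B$ before $S_j$. Hence $u\leqslant\kappa^{-1}\sum_{j\geqslant0}(1-c_\eps)^j<\infty$.

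Let $T$ be the entrance time of $(Y_t)$ into $B$. By right continuity, $Y_T\in\overline B$ when $T<\infty$. Conditioning on the first long jump gives
\[
u(p)=\mathbf E_p\int_0^Te^{-\kappa t}(1+\K u)(Y_t)\,\dd t.
\]
By \eqref{eq:probres} and the strong Markov property at $T$, this reads
\begin{equation}\label{eq:renewal}
u=v_\eps-h_\eps,\qquad\text{where}\quad v_\eps=\kappa^{-1}+\Q u,\quad h_\eps(p)=\mathbf E_p\bigl[e^{-\kappa T}v_\eps(Y_T)\bigr].
\end{equation}
Taking means, we find $\overline h_\eps=1/\kappa$. Thus $(\mathrm{Id}-\Q)D_\eps=h_\eps-\overline h_\eps$. Since $D_\eps$ is bounded and has mean zero, \eqref{eq:doeblin} yields
\begin{equation}\label{eq:series}
D_\eps=\sum_{j\geqslant0}\Q^j(h_\eps-\overline h_\eps)\qquad\text{at every point of }M.
\end{equation}

\begin{proposition}\label{prop:key}
Let $\eta=\eps^{n-2\alpha}(\omega_{n-1-4\alpha}(\eps)+\omega_{n-2-2\alpha}(\eps))$, which tends to $0$. Then
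\[
\overline u=U(0)|M|\eps^{2\alpha-n}(1+\OO(\eta)),\qquad h_\eps=|M|(1+\OO(\eta))\,\R\sigma_\eps\quad\text{uniformly on }M.
\]
\end{proposition}

\begin{proof}
Let $e_\eps(p)=\mathbf E_p[e^{-\kappa T}]$. Since $\sigma_\eps$ vanishes outside $B$, formula \eqref{eq:probres} gives $\R\sigma_\eps(p)=\mathbf E_p[e^{-\kappa T}\R\sigma_\eps(Y_T)]$. By Lemma~\ref{lem:potential}, we have on all of $M$
\begin{equation}\label{eq:hitting}
e_\eps=\frac{\eps^{n-2\alpha}}{U(0)}\Bigl(1+\OO\bigl(\eps^{n-2\alpha}\omega_{n-2-2\alpha}(\eps)\bigr)\Bigr)\R\sigma_\eps.
\end{equation}
Therefore $0\leqslant h_\eps\leqslant C\|v_\eps\|_\infty\eps^{n-2\alpha}U_\eps$. Proposition~\ref{prop:chains} with $j=1$ gives $\|\Q h_\eps\|_\infty\leqslant C\eta\|v_\eps\|_\infty$.

Put $m_\eps=\overline u+1/\kappa$. Then $m_\eps-v_\eps=\Q D_\eps$, so \eqref{eq:series} and \eqref{eq:doeblin} imply
\[
\|m_\eps-v_\eps\|_\infty\leqslant C\|\Q h_\eps\|_\infty\leqslant C\eta\|v_\eps\|_\infty.
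\]
For small $\eps$ it follows that $v_\eps=m_\eps(1+\OO(\eta))$ uniformly. Inserting this into \eqref{eq:renewal} and using \eqref{eq:hitting}, we get
\[
h_\eps=\frac{m_\eps\eps^{n-2\alpha}}{U(0)}(1+\OO(\eta))\,\R\sigma_\eps.
\]
Finally $\int h_\eps=|M|/\kappa$ and $\int\R\sigma_\eps=1/\kappa$. Hence $m_\eps\eps^{n-2\alpha}/U(0)=|M|(1+\OO(\eta))$. Both claims follow, since $1/\kappa=\OO(\eps^{2\alpha-n}\eta)$.
\end{proof}

This proves \eqref{eq:mean}, because $\omega_{n-2-2\alpha}(\eps)\leqslant C(\eps^{2\alpha+2-n}+\omega_{n-1-4\alpha}(\eps))$.

\subsection{Reduction to an integral}
We prove points (i) and (ii) of Theorem~\ref{thm:main}. Let $N$ be as in (ii) if $4\alpha\leqslant n-1$, and let $N=0$ otherwise. By Proposition~\ref{prop:key} and Lemma~\ref{lem:potential} we have $h_\eps\leqslant CU_\eps$. So $\Q^{N+1}h_\eps$ is uniformly bounded, by Proposition~\ref{prop:chains}. By \eqref{eq:doeblin}, the terms $j>N$ of \eqref{eq:series} are dominated by a geometric series independent of $\eps$. In particular
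\begin{equation}\label{eq:truncated}
D_\eps=\sum_{j=0}^N\Q^jh_\eps+\OO(1)\qquad\text{uniformly on }M.
\end{equation}

On $M\setminus\{p_\star\}$ we have $h_\eps\to|M|\R(\cdot,p_\star)$ pointwise, and $0\leqslant h_\eps\leqslant C\R(\cdot,p_\star)$. Hence $\Q^jh_\eps(p)\to|M|(\Q^j\R)(p,p_\star)$ for every $j$. This follows from dominated convergence if the limit is finite, and from Fatou's lemma otherwise. Summing over $j$ gives $D_\eps(p)\to|M|G(p,p_\star)$. The finiteness claims follow from the remarks after \eqref{eq:green}. This proves (i).

For (ii), note that $h_\eps(p)=\OO(1)$. Given $\delta>0$, the preceding results provide $C_\delta$ such that, for small $\eps$,
\[
\R(x,y)\leqslant(1+\delta)\Sop(x,y)+C_\delta,\qquad h_\eps\leqslant(1+\delta)|M|U_\eps+C_\delta.
\]
Insert these bounds into $\Q^jh_\eps=(\R\K)^jh_\eps$ and expand. The operators $\Sop$ and $\K$ are bounded on $L^1$ and on bounded functions, and $U_\eps$ is bounded in $L^1$. So every term containing a factor $C_\delta$ is bounded. We obtain
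\[
\Q^jh_\eps\leqslant(1+\delta)^{j+1}|M|(\Sop\K)^jU_\eps+C'_\delta.
\]
The same argument applies with the roles of $(\R,h_\eps)$ and $(\Sop,|M|U_\eps)$ exchanged. Thus $\Q^jh_\eps\approx|M|(\Sop\K)^jU_\eps$, and \eqref{eq:truncated} gives (ii).

\begin{remark}\label{rem:sharp}
The remainder in \eqref{eq:mean} is attained on the round sphere when $\alpha<1/2$ and $4\alpha<n-1$. All geodesics return at time $2\pi$, so $\K\one_B\geqslant c\eps$ on $B(p_\star,\eps/2)$. Since $h_\eps\geqslant c\eps^{2\alpha-n}\one_B$, we get $\Q h_\eps\geqslant c\eps^{4\alpha+1-n}$ on $\overline B$. The terms $j\geqslant2$ of \eqref{eq:series} have a sum which is bounded below. Hence $v_\eps\leqslant\overline u-c\eps^{4\alpha+1-n}+C$ on $\overline B$. Taking the mean of $h_\eps$ in \eqref{eq:renewal} and using \eqref{eq:hitting}, we find
\[
\overline u\geqslant U(0)|M|\eps^{2\alpha-n}+c'\eps^{4\alpha+1-n}\qquad\text{for small }\eps.
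\]
\end{remark}

\subsection{The maximal rate}\label{ssec:max}
We assume $4\alpha\leqslant n-1$ and prove point (iii) of Theorem~\ref{thm:main}. For $\theta\in S_pM$ and $\zeta\perp\theta$, let $\Lambda_{\theta,t}\zeta$ be the value at time $t$ of the Jacobi field along $\gamma_\theta$ with initial value $\zeta$ and zero initial derivative. Define
\[
\mathcal F(p,p_\star)=\int_{S_pM}\ \sum_{t>0\,:\,\gamma_\theta(t)=p_\star}t^{-1-2\alpha}\int_{\zeta\perp\theta,\ |\zeta|=1}|\Lambda_{\theta,t}\zeta|^{-2\alpha}\,\dd\zeta\,\dd\theta.
\]
For $n=2$ the inner integral is a sum over two points. The quantity $\mathcal F(p,p_\star)$ is positive exactly when the directions reaching $p_\star$ have positive measure. Below, $\mathrm B$ denotes the Beta function.

\begin{lemma}\label{lem:Phi}
The function $\Phi(s)=s^{-1-2\alpha}\,\Sop\K\one_{B(p_\star,s)}(p)$ is bounded on $\left]0,\infty\right[$, and
\[
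\lim_{s\to0}\Phi(s)=c_{n,\alpha}\,a_{n-1,\alpha}\,\mathrm B(\alpha,\tfrac32)\,\mathcal F(p,p_\star).
\]
In particular $\mathcal F(p,p_\star)<\infty$.
\end{lemma}

\begin{proof}
For large $s$ we have $\Phi(s)\leqslant Cs^{-1-2\alpha}$. For the other values, \eqref{eq:dyadic} and \eqref{eq:chain} give
\[
\Phi(s)\leqslant Cs^{n-1-2\alpha}\sum_{r\in\mathcal D}r^{2\alpha}\max(r,s)^{1-n}\leqslant C,
\]
since $2\alpha<n-1$. The same estimate shows that, in the integral defining $\Sop$, the points $x$ with $d(p,x)>\rho s$ contribute $\OO(\rho^{2\alpha+1-n})$ to $\Phi(s)$ for $\rho\geqslant1$.

In the remaining region put $x=\exp_p(s\xi)$ with $|\xi|\leqslant\rho$. Let $\gamma^s$ be the geodesic starting at $x$ in the direction parallel to $\theta\in S_pM$. The contribution of this region is
\[
(1+o(1))\,a_{n,\alpha}\int_{|\xi|\leqslant\rho}|\xi|^{2\alpha-n}\int_{S_pM}\biggl[\frac1s\int\varrho(t)\one_{B(p_\star,s)}(\gamma^s(t))\,\dd t\biggr]\dd\theta\,\dd\xi.
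\]
By Lemma~\ref{lem:time} the bracket is bounded, and its part $t>T$ is $\OO(T^{-2\alpha})$ uniformly in $s$.

Fix $\xi$ and $\theta$. On a bounded time interval, $\gamma_\theta$ meets $p_\star$ finitely many times. For small $s$, the geodesic $\gamma^s$ can enter $B(p_\star,s)$ only within $\OO(s)$ of those times. If $t$ is one of them, then in normal coordinates at $p_\star$ and for bounded $\lambda$,
\[
\gamma^s(t+s\lambda)=s\bigl(\Lambda_{\theta,t}\xi^\perp+(\lambda+\langle\xi,\theta\rangle)\dot\gamma_\theta(t)\bigr)+\OO(s^2),
\]
where $\xi^\perp$ is the component of $\xi$ orthogonal to $\theta$. So the bracket converges to
\[
\sum_{t>0\,:\,\gamma_\theta(t)=p_\star}2\varrho(t)\bigl(1-|\Lambda_{\theta,t}\xi^\perp|^2\bigr)_+^{1/2}.
\]
We let $s\to0$ by dominated convergence, and then $\rho\to\infty$ by monotone convergence. At most one direction reaches $p_\star$ before time $\rinj$, so we may replace $\varrho(t)$ by $c_{n,\alpha}t^{-1-2\alpha}$. It remains to integrate in $\xi$. We use \eqref{eq:line} in the direction $\theta$, then polar coordinates in $\theta^\perp$, and $2\int_0^1r^{2\alpha-1}(1-r^2)^{1/2}\dd r=\mathrm B(\alpha,\frac32)$.
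\end{proof}

Let $\dd\mu=-\dd U$, a finite positive measure on $\left[1,\infty\right[$. Then $U_\eps=\eps^{2\alpha-n}\int\one_{B(p_\star,\eps s)}\,\dd\mu(s)$, and so
\[
\Sop\K U_\eps(p)=\eps^{4\alpha+1-n}\int\Phi(\eps s)\,s^{1+2\alpha}\,\dd\mu(s).
\]
If $4\alpha<n-1$, the measure $s^{1+2\alpha}\dd\mu$ has finite mass $(1+2\alpha)\int_0^\infty s^{2\alpha}U(s)\,\dd s$, and dominated convergence applies. If $4\alpha=n-1$, its density is asymptotic to $(1+2\alpha)a_{n,\alpha}/s$ by \eqref{eq:Uinfty}. As $\Phi$ decays like a power at infinity, the integral is then $(1+2\alpha)a_{n,\alpha}\Phi(0^+)|\log\eps|+o(|\log\eps|)$.

By Proposition~\ref{prop:chains}, the terms $j\geqslant2$ in Theorem~\ref{thm:main}(ii) are $o(\omega_{n-1-4\alpha}(\eps))$. Since $(1+2\alpha)\mathrm B(\alpha,\frac32)=\mathrm B(\alpha,\frac12)$, we conclude that
\begin{equation}\label{eq:maxrate}
\lim_{\eps\to0}\frac{D_\eps(p)}{\omega_{n-1-4\alpha}(\eps)}=\lim_{\eps\to0}\frac{|M|\,\Sop\K U_\eps(p)}{\omega_{n-1-4\alpha}(\eps)}=|M|\,c_{n,\alpha}\,a_{n-1,\alpha}\,\mathrm B(\alpha,\tfrac12)\,\ell_{n,\alpha}\,\mathcal F(p,p_\star).
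\end{equation}
Here $\ell_{n,\alpha}=\int_0^\infty s^{2\alpha}U(s)\,\dd s$ if $4\alpha<n-1$, and $\ell_{n,\alpha}=a_{n,\alpha}$ if $4\alpha=n-1$. This proves (iii).

\subsection{The case of surfaces}
From now on $n=2$. If $\alpha>1/4$, both $D_\eps(p)$ and $\Sop\K U_\eps(p)$ are bounded, and Theorem~\ref{thm:main}(iv) is immediate. So we assume $\alpha\leqslant1/4$. By \eqref{eq:Kform},
\begin{equation}\label{eq:onejump}
\Sop\K U_\eps(p)=a_{2,\alpha}\int\!\!\int_{SM}\varrho(t)\,d(p,\pi z)^{2\alpha-2}\,U_\eps(\pi\varphi_tz)\,\dd z\,\dd t.
\end{equation}
Suppose that $\gamma_{\theta_0}(t_0)=p_\star$. With the notation of \S\ref{ssec:impact}, we use the coordinates $(s,y,\theta,s')$ near $((p,\theta_0),t_0)$ defined by
\[
z=\dot\gamma_{y,\theta}(s),\qquad t=L(y,\theta)+s'-s.
\]
For a Borel set $E\subset S_pM$ close to $\theta_0$ and a small $\rho>0$, let $\mathcal I_\eps(E,\rho)$ be the part of \eqref{eq:onejump} where $\theta\in E$ and $|s|,|y|,|s'|<\rho$.

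\begin{lemma}\label{lem:local}
Given $\delta>0$, there are an open arc $E_0\ni\theta_0$ and $\rho_0>0$ such that the following holds for $E\subset E_0$ and $\rho\leqslant\rho_0$.
\begin{enumerate}
\item If $J_{\theta_0}(t_0)\neq0$, then $\mathcal I_\eps(E,\rho)$ and $\int_EW_\eps(b(\theta))\,\dd\theta$ are bounded as $\eps\to0$.
\item If $J_{\theta_0}(t_0)=0$, then for some $\lambda_\eps\in[1-\delta,1+\delta]$,
\[
\mathcal I_\eps(E,\rho)=\lambda_\eps\,\varrho(t_0)\,|J'_{\theta_0}(t_0)|^{2\alpha}\int_EW_\eps(b(\theta))\,\dd\theta+\OO(1).
\]
\end{enumerate}
On a Zoll surface the same holds with $\widetilde\varrho$ in place of $\varrho$.
\end{lemma}

\begin{proof}
When $E_0$ and $\rho_0$ are small, the following identities hold up to factors as close to $1$ as we wish:
\[
\dd z\,\dd t=\dd s\,\dd y\,\dd\theta\,\dd s',\quad d(p,\pi z)=(s^2+y^2)^{1/2},\quad d(p_\star,\pi\varphi_tz)=(s'^2+b(y,\theta)^2)^{1/2}.
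\]
The first two hold because $(s,y)\mapsto\gamma_{y,\theta}(s)$ has an isometric differential at the origin. The third follows in the same way from Fermi coordinates along $\gamma_{y,\theta}$. In case (ii) we have $t_0\geqslant\rinj$, so $\varrho(t_0)>0$ and $\varrho(t)/\varrho(t_0)$ is also close to $1$. In case (i) we simply bound $\varrho$. Since $U(\lambda r)/U(r)\to1$ uniformly as $\lambda\to1$, these replacements change the integrand by a factor close to $1$, uniformly in $\eps$.

By \eqref{eq:line}, the integrals over $s$ and $s'$ equal $V_0(y)+\OO(1)$ and $V_\eps(b(y,\theta))+\OO(1)$. By Lemma~\ref{lem:impact}, one of $\partial_\theta b$ and $\partial_yb$ does not vanish on our domain. So the error terms contribute $\OO(1)$, and we are left with
\begin{equation}\label{eq:reduced}
\int_E\int_{-\rho}^\rho V_0(y)\,V_\eps(b(y,\theta))\,\dd y\,\dd\theta.
\end{equation}
In case (i) we have $\partial_\theta b\neq0$. Integrating first in $\theta$ proves both claims.

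In case (ii) we substitute $y'=b(y,\theta)-b(\theta)$. By Lemma~\ref{lem:impact}, $V_0(y)\,\dd y$ equals $|J'_{\theta_0}(t_0)|^{2\alpha}V_0(y')\,\dd y'$ up to a factor close to $1$. The range of $y'$ lies between two fixed intervals centered at $0$. We conclude by applying \eqref{eq:convolution} to the inner integral of \eqref{eq:reduced}.
\end{proof}

Suppose now that the conjugacy at $(\theta_0,t_0)$ has degree at least $k$. Then $|b(\theta)|\leqslant C|\theta-\theta_0|^{k+1}$ by Lemma~\ref{lem:impact}. For $\alpha<1/4$ and fixed $\rho>0$, scaling gives
\begin{equation}\label{eq:scaling}
\int_{-\rho}^\rho\bigl(\eps+|\vartheta|^{k+1}\bigr)^{4\alpha-1}\dd\vartheta\asymp\omega_{k/(k+1)-4\alpha}(\eps).
\end{equation}
The integrand of \eqref{eq:onejump} is nonnegative, so Lemma~\ref{lem:local} and \eqref{eq:Wsize} imply
\[
\Sop\K U_\eps(p)\geqslant c\,\omega_{k/(k+1)-4\alpha}(\eps)-C.
\]
This also holds, trivially, for $\alpha=1/4$. With Theorem~\ref{thm:main}(ii), it gives the lower bound in (iv).

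The terms $j\geqslant2$ in Theorem~\ref{thm:main}(ii) are $\OO(\|(\Sop\K)^2U_\eps\|_\infty)$. By Proposition~\ref{prop:two} they are bounded if $\alpha>1/10$. If $\alpha\leqslant1/10$ they are $o(\eps^{4\alpha-1/2})$. At a conjugate point, the lower bound with $k=1$ shows that they are then negligible compared with $\Sop\K U_\eps(p)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Zoll surfaces: finite and infinite degree}
We prove Theorem~\ref{thm:zoll}. By Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:two}, we have $D_\eps(p)\approx|M|\Sop\K U_\eps(p)$ for every $p\neq p_\star$. We write \eqref{eq:onejump} as an integral over $t\in\RR/2\pi\ZZ$ with the weight $\widetilde\varrho$.

Let $Z=\{\theta:d_\theta=0\}$, a compact set. Geodesics are simple, so for $\theta\in Z$ the curve $\gamma_\theta$ meets $p_\star$ exactly once per period. Hence the local functions $L$ and $b$ glue together on a neighborhood of $\{0\}\times Z$, and $|b(\theta)|=d_\theta$ for $\theta$ near $Z$. If $\theta_0\in Z$ is a conjugate direction, then $t_0=\tau(\theta_0)$ by (Z1), and
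\[
\widetilde\varrho(t_0)\,|J'_{\theta_0}(t_0)|^{2\alpha}=w(\theta_0).
\]

Fix $\delta>0$. Cover $Z$ by finitely many arcs given by Lemma~\ref{lem:local}, on each of which $w$ varies by a factor at most $1+\delta$. Partition their union into Borel sets $E_i$, each contained in one arc, and choose a common $\rho$. The domains of the integrals $\mathcal I_\eps(E_i,\rho)$ are disjoint. Together they contain a neighborhood of the compact set $\{(z,t):\pi z=p,\ \pi\varphi_tz=p_\star\}$.

Outside these domains, one of the factors $d(p,\pi z)^{2\alpha-2}$ and $U_\eps(\pi\varphi_tz)$ is bounded at each point. Both are bounded in $L^1$, so this region contributes $\OO(1)$. Likewise $W_\eps(d_\theta)$ is bounded outside $\bigcup_iE_i$. Summing the estimates of Lemma~\ref{lem:local} proves \eqref{eq:zoll}.

Suppose that no direction in $Z$ has infinite degree. By Lemma~\ref{lem:impact}, every point of $Z$ is isolated, so $Z$ is finite. Nonconjugate directions contribute $\OO(1)$ to \eqref{eq:zoll}. Near a direction $\theta_0$ of degree $k'$ we have
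\[
d_\theta\sim\beta|\theta-\theta_0|^{k'+1},\qquad\beta=\frac{|J'_{\theta_0}(\tau(\theta_0))\,\tau^{(k')}(\theta_0)|}{(k'+1)!}.
\]
If $\alpha=1/4$, such a direction contributes $\OO(1)$. If $\alpha<1/4$, it contributes $\OO(\omega_{k'/(k'+1)-4\alpha}(\eps))$ by \eqref{eq:scaling}. Since $D_\eps(p)$ has a limit by Theorem~\ref{thm:main}(i), this proves (i).

In the situation of (ii), the same bound shows that only the directions of degree $k$ matter. On a small arc of radius $\rho$ around one of them, we may replace $w$ by $w(\theta_0)$ and $d_\theta$ by $\beta|\theta-\theta_0|^{k+1}$. This costs a factor which tends to $1$ as $\rho\to0$, uniformly in $\eps$. Then
\[
\int_{-\rho}^\rho W_\eps(\beta\vartheta^{k+1})\,\dd\vartheta=\beta^{-1/(k+1)}\eps^{4\alpha-k/(k+1)}\int_{|t|<\rho(\beta/\eps)^{1/(k+1)}}W(t^{k+1})\,\dd t.
\]
If $4\alpha<k/(k+1)$, the last integral converges to $\int_\RR W(t^{k+1})\,\dd t<\infty$. If $4\alpha=k/(k+1)$, then $W(t^{k+1})\sim a_{1,2\alpha}/|t|$, and the integral is asymptotic to $2a_{1,2\alpha}|\log\eps|/(k+1)$. This proves (ii).

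Finally, suppose that some direction has infinite degree. Let $\alpha<1/4$. By Lemma~\ref{lem:impact}, $d_\theta\leqslant\eps$ on an arc of length $c_k\eps^{1/(k+1)}$, for every $k$. Thus $\eps^{-\delta}f(\eps)\to\infty$ for all $\delta>0$. In particular the right side of \eqref{eq:zoll} tends to infinity, and $\approx$ becomes $\sim$. The limit of $f$ follows from dominated convergence. For $\alpha=1/4$, the claim follows from \eqref{eq:zoll} by monotone convergence. This completes the proof of Theorem~\ref{thm:zoll}.\qed

\subsection{The non-Zoll case}
We prove Theorem~\ref{thm:failure}. Let $r\in[-\pi/2,\pi/2]$ be the latitude and $\vartheta\in\RR/2\pi\ZZ$ the longitude on $\mathbb S^2$. Take $\psi\in\mathscr C_c^\infty(\left]-\pi/2,\pi/2\right[,[0,1])$ equal to $1$ near $0$, and a small irrational number $\lambda>0$. Put
\[
g=\dd r^2+(1+\lambda\psi(r))^2\cos^2r\,\dd\vartheta^2.
\]
These metrics converge smoothly to the round one as $\lambda\to0$. Let $p_\star=(0,0)$, and let $\mathcal C=\{r=0\}$ be the equator, which is a closed geodesic.

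Near $\mathcal C$, the map $(r,\vartheta)\mapsto(r,(1+\lambda)\vartheta)$ is a local isometry to the round sphere. So for each $j\geqslant1$, an open arc of directions at $p_\star$ refocuses at time $j\pi$ at the point $p_j=(0,j\pi/(1+\lambda))$. Reversing these geodesics shows that $\mathcal F(p_j,p_\star)>0$. The points $p_j$ are distinct from $p_\star$ and dense in $\mathcal C$.

Fix $\alpha\leqslant1/4$ and write $\omega=\omega_{1-4\alpha}$. Replacing $\phi$ by $\max(\phi,1/\omega)$, we may assume $\phi\omega\geqslant1$. For $m\geqslant1$, let
\[
O_m=\bigl\{p\in\mathcal C:\ \Sop\K U_\eps(p)>m\,\phi(\eps)\omega(\eps)\text{ for some }\eps<1/m\bigr\}.
\]
The function $\Sop\K U_\eps$ is continuous, because $\K U_\eps$ is bounded. So $O_m$ is open in $\mathcal C$. By \eqref{eq:maxrate} it contains every $p_j$, so it is dense. At any point $p\neq p_\star$ of $\bigcap_mO_m$, Theorem~\ref{thm:main}(ii) gives
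\[
\limsup_{\eps\to0}\frac{D_\eps(p)}{\phi(\eps)\omega(\eps)}=+\infty.
\]

It remains to show that the conjugate points of $p_\star$ form a meagre subset of $\mathcal C$. Those which are conjugate along $\mathcal C$ itself form a countable set. Every other geodesic from $p_\star$ is transverse to $\mathcal C$ wherever it meets it. Hence
\[
\mathcal Z=\{v\in T_{p_\star}\mathbb S^2\setminus T_{p_\star}\mathcal C:\ \exp_{p_\star}v\in\mathcal C\}
\]
is a one-dimensional submanifold, defined by the regular equation $r\circ\exp_{p_\star}=0$. The kernel of $\dd\exp_{p_\star}$ at a point of $\mathcal Z$ is tangent to $\mathcal Z$. So the remaining conjugate points in $\mathcal C$ are critical values of $\exp_{p_\star}:\mathcal Z\to\mathcal C$.

The set of these critical values is a countable union of compact sets, and it has measure zero by Sard's theorem. It is therefore meagre. By Baire's theorem, $\bigcap_mO_m$ contains a point $p\neq p_\star$ which is conjugate to $p_\star$ along no geodesic. This completes the proof of Theorem~\ref{thm:failure}.\qed

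\begin{thebibliography}{NTTT23}

\bibitem[AE00]{AE} D.~Applebaum and A.~Estrade, \emph{Isotropic L\'evy processes on Riemannian manifolds}, Ann. Probab. \textbf{28} (2000), 166--184.

\bibitem[CGLT25]{CGLT} Y.~Chaubet, Y.~Guedes Bonthonneau, T.~Lefeuvre and L.~Tzou, \emph{Geodesic L\'evy flights and expected stopping time for random searches}, Probab. Theory Related Fields \textbf{191} (2025), 235--285; arXiv:2211.13973.

\bibitem[CGT26]{CGT} Y.~Chaubet, E.~J.~Godfried and L.~Tzou, \emph{Geodesic L\'evy flights on Zoll surfaces}, arXiv:2606.28744 (2026).

\bibitem[EK86]{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem[H\"or85]{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators}, vols. III and IV, Springer, 1985.

\bibitem[KS60]{KS} J.~G.~Kemeny and J.~L.~Snell, \emph{Finite Markov chains}, Van Nostrand, 1960.

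\bibitem[Lan72]{Lan} N.~S.~Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem[LM02]{LM} C.~LeBrun and L.~J.~Mason, \emph{Zoll manifolds and complex surfaces}, J. Differential Geom. \textbf{61} (2002), 453--535.

\bibitem[Mey75]{Mey} P.-A.~Meyer, \emph{Renaissance, recollements, m\'elanges, ralentissement de processus de Markov}, Ann. Inst. Fourier \textbf{25} (1975), 465--497.

\bibitem[NTTT23]{NTTT} M.~Nursultanov, W.~Trad, J.~C.~Tzou and L.~Tzou, \emph{The narrow capture problem on general Riemannian surfaces}, Differential Integral Equations \textbf{36} (2023), 877--906.

\bibitem[SZ02]{SZ} C.~D.~Sogge and S.~Zelditch, \emph{Riemannian manifolds with maximal eigenfunction growth}, Duke Math. J. \textbf{114} (2002), 387--437.

\bibitem[TT23]{TT} J.~C.~Tzou and L.~Tzou, \emph{A counterexample to the L\'evy flight foraging hypothesis in the narrow capture framework}, arXiv:2302.13976 (2023).

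\bibitem[Tul24]{Tul} K.~Tully, \emph{A microlocal analysis of the L\'evy generator with conjugate points}, J. Geom. Anal. \textbf{34} (2024), Paper No. 357.

\bibitem[Wid80]{Wid} H.~Widom, \emph{A complete symbolic calculus for pseudodifferential operators}, Bull. Sci. Math. (2) \textbf{104} (1980), 19--63.

\end{thebibliography}

\end{document}
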